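\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\centerline{\Large\bf All Smooth Supersymmetric $G_2$-Invariant}
\vspace{.3cm}
\centerline{\Large\bf $AdS_4$ Vacua of Eleven-Dimensional Supergravity}
\vspace{1.2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace{.4cm}

We prove, without any truncation, that eleven-dimensional supergravity has exactly three smooth supersymmetric $AdS_4$ vacua with compact internal space and $G_2$ symmetry, up to scaling, parity and finite covers. They are the round seven-sphere, the de Wit--Nicolai--Warner solution associated with the ${\cal N}=1$ mass deformation of the M2-brane theory, and a third solution that had been found only numerically. Only the first two exist on $\mathbb{RP}^7$. We also prove that the free energy of the third vacuum lies strictly between those of the other two, and that neither deformed vacuum has a moduli space for an M2-brane probe. Finally, with no symmetry assumed, we show that every supersymmetric $AdS_4$ vacuum with internal flux has a spin-two mode of dimension five.

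\newpage

\section{Introduction}

A conformal fixed point of the theory on many M2-branes is described holographically by a warped product of $AdS_4$ with a compact seven-manifold. Such solutions are usually found as critical points of four-dimensional ${\cal N}=8$ gauged supergravity. That theory keeps only the lowest Kaluza--Klein modes, so it cannot tell how many vacua with a given symmetry exist in eleven dimensions.

The gauged theory has an ${\cal N}=1$ critical point with $G_2$ symmetry \cite{Warner}, whose lift is the de Wit--Nicolai--Warner (dWNW) solution \cite{dWNW}. The flow to it from the $SO(8)$ point was constructed in \cite{AW,AI}. Ahn \cite{Ahn} proposed that it is dual to the M2-brane Chern--Simons theory \cite{ABJM} at level $k=1$ or $2$, with a mass term for one of the eight ${\cal N}=1$ superfields. The proposal rests on matching symmetries and the lowest multiplets. The neighbouring flows were later found in \cite{BHPW}, and the full Kaluza--Klein spectrum in \cite{CV}.

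More recently, Duboeuf, Galli, Malek and Samtleben \cite{DGMS} integrated the $G_2$-invariant field equations numerically. They found three solutions outside the gauged theory, and their analysis suggested that the list was then complete. Zhang \cite{Zhang} obtained first order equations, assuming that the Killing spinor has the same structure as on the dWNW background, and studied them as a three-dimensional dynamical system. He found that one of the numerical solutions, called $G_2'$, is supersymmetric, studied its free energy, and proposed that it is dual to a cubic superpotential. Its ${\cal N}=2$ analogue had been found, also numerically, in \cite{GMPS,HPW}. As far as we know, neither the existence of $G_2'$ nor the completeness of the supersymmetric list has been proved.

How many supersymmetric $G_2$-invariant vacua are there, then, and does symmetry single out the one used in \cite{Ahn}?

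In this paper we answer both questions analytically. There are exactly three vacua, and the dWNW solution is the only deformed one that also respects the $\mathbb{Z}_2$ symmetry of the mass term. We assume nothing about the topology of the internal space, the form of the internal Killing spinor, or any reflection symmetry. The main step is a choice of variables in which two solutions of the supersymmetry equations can never cross. After that the tools are classical: a Pr\"ufer angle, shooting, and comparison for monotone systems \cite{Smith}.

In section 2, we reduce the Killing spinor equations of \cite{GMPS} to three ordinary differential equations and recover the two explicit solutions.

In section 3, we prove that the third solution exists and that there are no others.

In section 4, we order the free energies, obtain the spin-two mode of dimension five and compute the M2-brane probe potential.

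In section 5, we discuss what remains open. The appendices contain the reduction and the analysis of the poles.

\section{The ${\cal N}=1$ supersymmetry equations in eleven dimensions}

We follow the conventions of \cite{GMPS} and write
\begin{equation}
ds_{11}^2=e^{2\Delta}\left(ds^2_{AdS_4}+ds^2_Y\right),\qquad G=m\,\vol_4+F .
\end{equation}
The $AdS_4$ radius is $L=\frac12$ and $m$ is constant. The function $\Delta$ and the four-form $F$ are smooth on $Y$, a compact connected spin seven-manifold without boundary. The flux equations and the external Einstein equation are
\begin{gather}
dF=0,\qquad d\left(e^{3\Delta}\star F\right)=-mF, \label{maxwell}\\
\tfrac19\nabla^2e^{9\Delta}+12e^{9\Delta}=e^{3\Delta}\left(\tfrac13m^2+\tfrac16|F|^2\right). \label{einstein}
\end{gather}
Take imaginary antisymmetric gamma matrices with $\gamma_1\cdots\gamma_7=i$, and put
\[
\zeta=\tfrac m6e^{-3\Delta},\qquad
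\FF=\tfrac1{4!}e^{-3\Delta}F_{jlpq}\gamma^{jlpq},\qquad
\FF_j=\tfrac1{3!}e^{-3\Delta}F_{jlpq}\gamma^{lpq}.
\]
A \emph{supersymmetric vacuum} is a solution of the field equations that has a nonzero complex spinor $\chi$ on $Y$ obeying \cite{GMPS}
\begin{align}
\left(\tfrac12\gamma^j\partial_j\Delta-i\zeta+\tfrac1{12}\FF\right)\chi+\chi^*&=0, \label{alg}\\
\nabla_j\chi+\tfrac{3i}2\zeta\gamma_j\chi-\tfrac14\FF_j\chi-\gamma_j\chi^*&=0. \label{diff}
\end{align}
We identify vacua related by diffeomorphisms, by the scaling $(ds^2_{11},G)\to(\lambda^2ds^2_{11},\lambda^3G)$, or by the parity $F\to-F$, $\chi\to i\chi^*$. Reversing the orientations of both factors if necessary, we take $m\ge0$.

Some consequences need no symmetry. By (\ref{diff}), $\chi^\dagger\chi$ is constant, and we set it to one. Let $X=\re\chi^T\chi$ and $P_j=\chi^\dagger\gamma_j\chi$. Gamma matrices of rank $1$, $2$ and $5$ are antisymmetric, so contracting (\ref{alg}) with $\chi^\dagger$ and with $\chi^T\gamma_j$ gives
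\begin{gather*}
\im\chi^T\chi=-\zeta,\qquad \chi^\dagger\FF\chi=-6P^j\partial_j\Delta-12X,\\
\chi^T\FF_j\chi=12P_j-6\,\partial_j\Delta\,\chi^T\chi .
\end{gather*}
Equation (\ref{diff}) gives
\[
\partial_j(\chi^T\chi)=\tfrac12\chi^T\FF_j\chi-2P_j,\qquad \nabla^jP_j=2\chi^\dagger\FF\chi+14X .
\]
Hence $S\equiv e^{3\Delta}X$ satisfies $dS=4e^{3\Delta}P$, and $\nabla^j(e^{12\Delta}P_j)=-10e^{12\Delta}X$. Using also the Fierz identity $|\chi^T\chi|^2+|P|^2=1$, we obtain
\begin{equation}
-e^{-9\Delta}\nabla^j\left(e^{9\Delta}\nabla_jS\right)=40\,S,\qquad
e^{6\Delta}=\frac{m^2}{36}+S^2+\frac{|dS|^2}{16}. \label{S}
\end{equation}

Now suppose that $G_2$ acts nontrivially on $Y$ and preserves the metric, $\Delta$ and $F$. We make three preliminary reductions.

\medskip
$\bullet$ The topology of $Y$

The only proper closed subgroups of $G_2$ of dimension at least seven are $SU(3)$ and its normalizer. Every orbit is therefore a point, $S^6$ or $\mathbb{RP}^6$, and the action has cohomogeneity one. The orbit space is a circle, or an interval each of whose ends is a fixed point or an $\mathbb{RP}^6$ \cite{Mostert}. It follows that $Y$ is $S^7$ or $\mathbb{RP}^7$, or is finitely covered by $S^1\times S^6$. Since $G_2$ is simply connected, the action lifts to covers and to spinors. We may thus take $Y=S^7$ or $S^1\times S^6$.

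\medskip
$\bullet$ The electric flux

In both cases $H^4(Y,\mathbb{R})=0$, so $F$ is exact. If $m=0$, then (\ref{maxwell}) gives $\int e^{3\Delta}F\wedge\star F=0$, so $F=0$. Equation (\ref{alg}) then forces $\chi=0$ at a maximum of $\Delta$, which is impossible. Hence $m>0$.

\medskip
$\bullet$ The Killing spinor

The solutions of (\ref{alg}) and (\ref{diff}) form a real representation of $G_2$. If it has no singlet, its dimension is at least seven and at least $28$ supercharges are preserved. By \cite{HLP}, a warped $AdS_4$ solution with compact internal space and more than $16$ supercharges is locally the maximally supersymmetric $AdS_4\times S^7$. We may therefore take $\chi$ to be invariant.

\medskip
Let $(J,\Omega)$ be the nearly K\"ahler structure of the unit six-sphere, with $dJ=3\re\Omega$ and $d\,\im\Omega=-2J\wedge J$. The general invariant fields are
\begin{equation}
ds_Y^2=d\rho^2+R^2ds^2_{S^6},\qquad
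e^{-3\Delta}F=\tfrac12fR^4J\wedge J+R^3d\rho\wedge\im(h\Omega), \label{ansatz}
\end{equation}
with $f(\rho)$ real and $h(\rho)$ complex. Writing a prime for $d/d\rho$, define
\[
z=\frac{6S}{m},\qquad v=\frac{z'}4,\qquad K=\frac{R'}R+\frac32\Delta',\qquad Z=\sqrt{1+z^2+v^2}.
\]

\begin{proposition}\label{local}
Where $R>0$, the solutions with $m>0$ and an invariant Killing spinor correspond exactly to the solutions of
\begin{equation}
z'=4v,\qquad v'=-10z-6Kv,\qquad K'=-1-K^2-\frac{9(z+Kv)^2}{1+z^2+v^2}. \label{system}
\end{equation}
To recover the fields, define $\sigma\in(-\frac\pi2,\frac\pi2)$, $c\in(-1,1)$ and $\theta\in(0,\pi)$ by
\begin{equation}
\tan\sigma=z,\qquad c=\frac vZ,\qquad \cot\theta=\frac{K(1+z^2)-zv}{Z}, \label{angles}
\end{equation}
and put $x=\sin\sigma$, $y=\cos\sigma$, $s=\sqrt{1-c^2}$, $w=y\cot\theta$. Then
\begin{equation}
\begin{gathered}
e^{3\Delta}=\frac m6Z,\qquad R=\frac{\sin\theta}{y},\qquad f=-\frac{4(z+Kv)}{Z},\\
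he^{i\theta}=-6x-3cw+3icy .
\end{gathered}\label{fields}
\end{equation}
In the variables (\ref{angles}) the system reads
\begin{equation}
\sigma'=\frac{4cy}s,\qquad \theta'=\frac{(1+3c^2)y}s,\qquad c'=-s(10x+6cw). \label{system2}
\end{equation}
\end{proposition}

The proof is in appendix A. Since $K'\le-1$, no solution is periodic, and $S^1\times S^6$ is excluded. On $S^7$ the coordinate $\rho$ runs over an interval $[0,\ell]$ between two poles.

The system (\ref{system}) has two discrete symmetries. The map $(z,v,K)\to(-z,-v,K)$ is the parity $F\to-F$. The reflection
\begin{equation}
(\rho,z,v,K)\to(\ell-\rho,\,z,\,-v,\,-K) \label{reflection}
\end{equation}
sends $f\to f$ and $h\to-\bar h$. It is induced by the antipodal map of $S^7$, which reverses $J$ and $\re\Omega$ and preserves $\im\Omega$.

\begin{proposition}\label{pole}
For each real $z_0$ there is exactly one solution of (\ref{system}) with $z(0)=z_0$ whose fields and spinor are smooth at a pole at $\rho=0$. Near the pole, $z$, $v/\rho$ and $\rho K$ are analytic in $(\rho^2,z_0)$, and
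\begin{equation}
v=-\tfrac{10}7z_0\,\rho+O(\rho^3),\qquad K=\rho^{-1}+O(\rho). \label{expansion}
\end{equation}
\end{proposition}

The proof is in appendix B. We call these solutions \emph{regular}. A regular solution is \emph{closed} if it extends to some $(0,\ell)$ and its image under (\ref{reflection}) is also regular. The vacua on $S^7$ are precisely the closed solutions. Two of them are explicit.

\medskip
$\bullet$ The $SO(8)$ vacuum

For $z_0=0$ we have $z=v=0$ and $K=\cot\rho$. This is the round sphere with $F=0$.

\medskip
$\bullet$ The dWNW vacuum

With $\vartheta=\sqrt{5/2}\,\rho\in[0,\pi]$, take
\begin{equation}
z=\frac{8\cos^2\vartheta-1}{\sqrt5},\qquad v=-\sqrt2\sin2\vartheta,\qquad K=\sqrt{\tfrac52}\cot\vartheta . \label{dwnw}
\end{equation}
Then
\begin{equation}
Z=\sqrt{\tfrac65}\,(1+2\cos^2\vartheta),\qquad z+Kv=-\frac Z{\sqrt6},\qquad
R^2=\frac{6\sin^2\vartheta}{5(1+2\cos^2\vartheta)}, \label{dwnw2}
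\end{equation}
and substitution verifies (\ref{system}). This is the warped ellipsoid of \cite{dWNW,Ahn}. It has $z_0=z_{(2)}\equiv7/\sqrt5$.

\section{The three $G_2$-invariant vacua}

\begin{theorem}\label{main}
A supersymmetric vacuum invariant under a nontrivial action of $G_2$ has $Y=S^7$ or $Y=\mathbb{RP}^7$. On $S^7$ there are exactly three: the round vacuum, the dWNW vacuum, and one in which $z(\rho)$ has three zeros and is odd about the equator. Only the first two descend to $\mathbb{RP}^7$.
\end{theorem}

By parity we may take $z_0\ge0$. The first two equations in (\ref{system}) are linear in $(z,v)$, so for $z_0>0$ these two functions never vanish together. Write
\[
z=A\cos\alpha,\qquad v=-A\sin\alpha,\qquad A>0,\qquad \alpha(0)=0 .
\]
With $\mu=A^2/(1+A^2)$, the system becomes
\begin{align}
\alpha'&=\omega\equiv4+6\cos^2\alpha-6K\sin\alpha\cos\alpha, \label{alpha}\\
(\log A)'&=6\sin\alpha\,(\cos\alpha-K\sin\alpha), \label{A}\\
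K'&=-1-K^2-9\mu\,(\cos\alpha-K\sin\alpha)^2. \label{K}
\end{align}
The pair $(z,v)/z_0$ extends analytically to $z_0=0$. We use its limit to define $\alpha$ for $z_0=0$. Equations (\ref{alpha}) and (\ref{K}) then hold with $A=\mu=0$.

\begin{lemma}\label{half}
Every regular solution exists up to a point $\rho_*\le\frac\pi2$ at which $K=0$, and $\omega>0$ on $[0,\rho_*]$. The angle $\alpha_*(z_0)=\alpha(\rho_*)$ is continuous in $z_0\ge0$. It satisfies $\alpha_*(0)=2\pi$, $\alpha_*(z_{(2)})=\pi$, and $\alpha_*>\frac\pi2$ for all $z_0$.
\end{lemma}

\begin{proof}
We have $(5z^2+2v^2)'=-24Kv^2$, so $z$ and $v$ stay bounded while $K\ge0$. Since $K'\le-1-K^2$, the solution reaches $K=0$ transversally at some $\rho_*\le\frac\pi2$. Thus $\rho_*$ and $\alpha_*$ are continuous in $z_0$.

By (\ref{expansion}), $\omega(0)=\frac{10}7$. Suppose that $\omega$ has a first zero in $(0,\rho_*]$. There $K\sin\alpha\cos\alpha>0$ and $K\ge0$, so $\sin\alpha\cos\alpha>0$. Since $\alpha'=0$ at that point, $\omega'=-6K'\sin\alpha\cos\alpha>0$. This is impossible at a first zero.

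For $z_0\to0$ the function $z/z_0$ tends to the regular solution of $\psi''+6\cot\rho\,\psi'+40\psi=0$, which is
\begin{equation}
\psi=\tfrac1{21}\left(40\cos^4\rho-20\cos^2\rho+1\right). \label{quartic}
\end{equation}
It has two zeros in $(0,\frac\pi2)$ and $\psi'(\frac\pi2)=0$, so $\alpha_*(0)=2\pi$. The function $z$ in (\ref{dwnw}) has one zero before the equator, where $v=0$, so $\alpha_*(z_{(2)})=\pi$.

Finally let $z_0>0$ and $B=z+Kv$, so that $B(0)=-\frac37z_0<0$. Wherever $B=0$, the system gives $B'=3(1+K^2)v$, which is negative for $0<\alpha<\pi$. Hence $B$ stays negative in that range. If $\alpha_*\le\frac\pi2$, we would have $B(\rho_*)=z(\rho_*)\ge0$, a contradiction.
\end{proof}

Where $\omega>0$ we can use $\alpha$ as the independent variable. With this choice the solutions are ordered.

\begin{lemma}\label{compare}
Consider two regular solutions with $0\le z_0<\tilde z_0$, both of which exist and have $\omega>0$ for $0<\alpha\le\bar\alpha$. Then, at equal values of $\alpha\in(0,\bar\alpha]$,
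\[
\tilde K<K,\qquad \tilde A>A .
\]
If $z_0>0$, the ratio $\tilde A/A$ is nondecreasing.
\end{lemma}

\begin{proof}
Near the pole, $u=\alpha K$ is an even analytic function of $\alpha$ with $u(0)=\frac{10}7$. Equations (\ref{alpha}) and (\ref{K}) give
\[
\alpha\frac{du}{d\alpha}=u-\frac{u^2+\alpha^2\left[1+9\mu_0(1-u)^2\right]}{10-6u+(4u-6)\alpha^2}+O(\alpha^4),
\qquad \mu_0=\frac{z_0^2}{1+z_0^2}.
\]
Solving at order $\alpha^2$, we find
\[
K=\frac{10}{7\alpha}-\left(\frac{23}{210}+\frac9{70}\mu_0\right)\alpha+O(\alpha^3).
\]
Thus $\delta=K-\tilde K$ is positive for small $\alpha$. Suppose that it has a first zero $\alpha_1\le\bar\alpha$.

From (\ref{alpha}) and (\ref{A}), $d\log A/d\alpha$ depends only on $(\alpha,K)$, and
\begin{equation}
\frac{\partial}{\partial K}\left(\frac{d\log A}{d\alpha}\right)=-\frac{24\sin^2\alpha}{\omega^2}\le0 . \label{mono}
\end{equation}
Here $\omega$ is affine in $K$, so it is positive on the whole segment between $\tilde K$ and $K$. If $z_0>0$, it follows that $\tilde A/A$ is nondecreasing on $(0,\alpha_1]$, and so $\tilde\mu>\mu$ there. If $z_0=0$, the last inequality is immediate.

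By (\ref{K}), $dK/d\alpha$ is nonincreasing in $\mu$ at fixed $(\alpha,K)$. Hence $d\delta/d\alpha\ge\lambda(\alpha)\delta$ with $\lambda$ continuous on $(0,\alpha_1]$. Integrating from a small positive $\alpha$ gives $\delta(\alpha_1)>0$, a contradiction. So $\delta>0$ throughout, and the claims about $A$ follow from (\ref{mono}).
\end{proof}

In particular, $\alpha_*$ is strictly decreasing. Indeed, if $z_0<\tilde z_0$ and $\tilde\alpha_*\ge\alpha_*$, then $\tilde K(\alpha_*)\ge0=K(\alpha_*)$, contrary to Lemma \ref{compare}. Together with Lemma \ref{half}, this gives
\begin{equation}
\tfrac\pi2<\alpha_*(z_0)<2\pi\qquad\mbox{for all }z_0>0. \label{range}
\end{equation}

We can now prove Theorem \ref{main}. The topology was settled in section 2, and $z_0=0$ is the round vacuum. It remains to find the closed solutions with $z_0>0$.

\medskip
$\bullet$ The number of zeros is two or three

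In such a solution $z(\ell)\ne0$, by the uniqueness in Proposition \ref{pole}. The function $K$ has a single zero, and $\omega$ is invariant under both discrete symmetries. Applying Lemma \ref{half} from each pole, we see that $\omega>0$ on all of $[0,\ell]$. Since $v(\ell)=0$, we have $\alpha(\ell)=n\pi$, where $n$ is the number of zeros of $z$. Adding the angles swept out from the two poles gives
\[
n\pi=\alpha_*(z_0)+\alpha_*(|z(\ell)|).
\]
By (\ref{range}), $n=2$ or $n=3$.

\medskip
$\bullet$ Each number occurs at most once

Suppose that two closed solutions have the same $n$ and $0<z_0<\tilde z_0$. Lemma \ref{compare} gives $\tilde K<K$ on $(0,n\pi)$. It also gives $\tilde A(n\pi)/A(n\pi)\ge\tilde z_0/z_0>1$. Now start from the other pole, using (\ref{reflection}) and, if $n$ is odd, parity. This replaces $\alpha$ by $n\pi-\alpha$ and $K$ by $-K$, and the new initial values are $A(n\pi)<\tilde A(n\pi)$. Lemma \ref{compare} now gives $-\tilde K<-K$ on $(0,n\pi)$, a contradiction.

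\medskip
$\bullet$ Both numbers occur

The dWNW solution has $n=2$. By Lemma \ref{half} and the intermediate value theorem, there is a $z_{(3)}\in(0,z_{(2)})$ with $\alpha_*(z_{(3)})=\frac{3\pi}2$. This solution has $z=K=0$ at $\rho_*$. Its data at that point are fixed by the symmetry
\[
(\rho,z,v,K)\to(2\rho_*-\rho,\,-z,\,v,\,-K).
\]
Its image under this symmetry therefore continues it to a closed solution, with $\ell=2\rho_*$ and $n=3$.

\medskip
$\bullet$ The quotient $\mathbb{RP}^7$

The round and dWNW solutions are invariant under (\ref{reflection}), so they descend. In the third solution $f(\ell-\rho)=-f(\rho)$ and $f(0)\neq0$, so $F$ is not invariant under the antipodal map. This completes the proof. \hfill$\square$

\medskip
The vacua are summarized in Table 1. By uniqueness, the third is the only one that the numerical supersymmetric solution $G_2'$ of \cite{DGMS,Zhang} can represent, and we keep that name. The linearized mode (\ref{quartic}), which corresponds to a marginal quartic superpotential, does not extend to any $G_2$-invariant supersymmetric vacuum.

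\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Vacuum & $n$ & $z_0$ & On $\mathbb{RP}^7$ & ${\cal F}/{\cal F}_{SO(8)}$ & Deformation\\ \hline
$SO(8)$ & -- & $0$ & yes & $1$ & none\\
$G_2'$ & $3$ & in $(0,7/\sqrt5)$ & no & in $(\nu,1)$ & cubic \cite{Zhang}\\
dWNW & $2$ & $7/\sqrt5$ & yes & $\nu$ & mass \cite{Ahn}\\ \hline
\end{tabular}
\end{center}
\caption{\sl The three vacua on $S^7$. The free energies, with $\nu=5^{5/2}/(36\cdot12^{1/4})$, are derived in section 4. The last column gives the proposed field theory interpretation.}
\end{table}

The mass term of \cite{Ahn} preserves $G_2$ and the reflection of all eight superfields, which acts as the antipodal map. If its infrared fixed point has a smooth supergravity dual with internal flux on which these symmetries act geometrically in the same way, that dual must be the dWNW solution. Including the higher Kaluza--Klein modes produces no other candidate.

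\section{The free energy, spin-two modes and M2-brane probe}

$\bullet$ The free energy

The free energy on $S^3$ is ${\cal F}=\pi L^2/2G_4$, where $(16\pi G_4)^{-1}=2\pi(2\pi\ell_p)^{-9}\int_Ye^{9\Delta}$. By (\ref{maxwell}) we may take $C=-e^{3\Delta}\star F/m$ on $Y$. The M2-brane charge $N$ is then given by
\[
(2\pi\ell_p)^6N=\left|\int_Y\left(*G+\tfrac12C\wedge G\right)\right|
=\int_Ye^{3\Delta}\left(m+\frac{|F|^2}{2m}\right)=\frac{36}m\int_Ye^{9\Delta},
\]
where the last step uses (\ref{einstein}). Eliminating $m$ gives the usual expression in terms of a warped volume,
\begin{equation}
{\cal F}=N^{3/2}\sqrt{\frac{2\pi^6}{27\,{\cal V}}},\qquad
{\cal V}=\mathrm{Vol}(S^6)\int_0^\ell Z^3R^6\,d\rho . \label{F}
\end{equation}
For (\ref{dwnw2}) we have $Z^3R^6=(6/5)^{9/2}\sin^6\vartheta$, so ${\cal V}/\mathrm{Vol}(S^7)=(6/5)^{9/2}(2/5)^{1/2}=\nu^{-2}$. This reproduces the ratio of the four-dimensional cosmological constants in \cite{Warner,Ahn}.

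\begin{theorem}\label{free}
At fixed $N$, the three vacua on $S^7$ satisfy
\[
\nu\,{\cal F}_{SO(8)}={\cal F}_{\rm dWNW}<{\cal F}_{G_2'}<{\cal F}_{SO(8)} .
\]
\end{theorem}

\begin{proof}
Let $\Xi$ be the vector field (\ref{system2}), and define
\[
U=y^{-10}s^{-4},\qquad \Theta=U\sin^6\theta\,(d\theta-c\,d\sigma).
\]
Along a solution,
\begin{equation}
\frac{U'}U=-\frac{24c^2w}s,\qquad \left(\log (U\sin^6\theta)\right)'=6sw,\qquad \theta'-c\sigma'=sy . \label{U}
\end{equation}
Since $Z=1/(sy)$, we get $\Theta(\Xi)=Z^3R^6$. Moreover,
\begin{align*}
\frac{\iota_\Xi d\Theta}{U\sin^6\theta}={}&6sw\,(d\theta-c\,d\sigma)-c'd\sigma+\sigma'dc\\
&-sy\left(10\tan\sigma\,d\sigma+\frac{4c}{s^2}\,dc+6\cot\theta\,d\theta\right)=0 .
\end{align*}

Use the regular solutions to pull $\Theta$ back to the region $z_0\ge0$, $0\le\alpha\le\alpha_*(z_0)$. The pull-back is closed, because $\partial_\alpha$ maps to a multiple of $\Xi$. It vanishes at $\alpha=0$, where $\theta=0$. It therefore equals $dI$, where $I(\alpha,z_0)=\int_0^{\rho(\alpha)}Z^3R^6d\rho$. Put
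\[
T(\theta)=\int_\theta^{\pi/2}\sin^6t\,dt,\qquad \Phi=I+UT .
\]
Then
\begin{equation}
d\Phi=T\,dU-U\sin^6\theta\;c\,d\sigma . \label{dPhi}
\end{equation}
At the equator of each vacuum $K=zv=0$, so $\theta=\frac\pi2$ and $\Phi={\cal V}/(2\,\mathrm{Vol}(S^6))$. For $z_0=0$, $\Phi$ is independent of $\alpha$.

Now follow the path
\[
(\alpha,z_0):\quad\left(\tfrac{3\pi}2,0\right)\to\left(\tfrac{3\pi}2,z_{(3)}\right)\to\left(\pi,z_{(3)}\right)\to\left(\pi,z_{(2)}\right).
\]
It lies in the region because $\alpha_*$ is decreasing.

On the first leg $\sigma=0$ and $U=(1+A^2)^2$. On the third leg $c=0$ and $U=(1+A^2)^5$. On both, $d\Phi=T\,dU$, and $U$ is strictly increasing by Lemma \ref{compare}. Also $K>0$ and $zv=0$ before the endpoint, so $\theta<\frac\pi2$ by (\ref{angles}), and $T>0$. Thus $\Phi$ increases strictly on these two legs.

The middle leg runs backwards along $G_2'$ from its equator. Since $\theta'>0$, we have $\theta\le\frac\pi2$ there, so $T\ge0$ and $U'\le0$ by (\ref{U}). Also $c\sigma'\ge0$. By (\ref{dPhi}), $\Phi'\le0$, so $\Phi$ does not decrease along this leg.

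Therefore ${\cal V}_{SO(8)}<{\cal V}_{G_2'}<{\cal V}_{\rm dWNW}$, and (\ref{F}) gives the claim.
\end{proof}

This is the ordering that the $F$-theorem requires for flows $SO(8)\to G_2'\to{\rm dWNW}$.

\medskip
$\bullet$ A spin-two mode of dimension five

Spin-two modes correspond to eigenfunctions of $-e^{-9\Delta}\nabla^j e^{9\Delta}\nabla_j$, whatever the flux \cite{BE}. The eigenvalue $M^2$ determines the dimension $E$ through $E(E-3)=M^2L^2$. The following result does not use $G_2$ symmetry.

\begin{theorem}\label{spin2}
Every supersymmetric vacuum with $F\not\equiv0$ has a spin-two mode with $E=5$. In particular, its lightest massive graviton has $M^2L^2\le10$.
\end{theorem}

\begin{proof}
If $S\equiv0$, then $e^{6\Delta}=m^2/36$ by (\ref{S}), and (\ref{einstein}) gives $F=0$. Otherwise $S$ is an eigenfunction with $M^2=40$. As $L=\frac12$, this gives $E(E-3)=10$.
\end{proof}

The mode lies in an $OSp(1|4)$ graviton multiplet with $E_0=\frac92$. Multiplets with this value were noticed in the computed spectra of the $SO(3)$ and $U(1)\times U(1)$ vacua \cite{CLV}, and the formula of \cite{CV} gives one for the dWNW vacuum. Such a multiplet is long, so shortening does not fix its dimension. Theorem \ref{spin2} explains why it is always present. A spinor bilinear has recently been used in the same way for $AdS_5$ vacua, where it gives a spin-two operator of dimension six \cite{AdS5}.

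For $G_2$ singlets the eigenvalue problem is of Sturm--Liouville type, and $z$ has $n$ zeros. Hence there are exactly $n-1$ singlet spin-two modes with $3<E<5$: one for dWNW and two for $G_2'$.

\medskip
$\bullet$ The M2-brane probe

Write $ds^2_{AdS_4}=\frac14(dr^2+e^{2r}ds^2_{1,2})$, and place an M2-brane of tension $T_2$ at fixed $r$ and at a fixed point of $Y$. The induced volume density is $\frac18e^{3\Delta+3r}$ and the electric three-form potential is $\frac m{48}e^{3r}$. By (\ref{S}), in any supersymmetric vacuum with $m>0$ the probe potential is
\begin{equation}
V=\frac{T_2\,m}{48}\,e^{3r}\left(\sqrt{1+z^2+\tfrac1{16}|dz|^2}-1\right),\qquad z=\frac{6S}m .
\end{equation}
The force vanishes exactly where $z=dz=0$. In the two deformed vacua $A>0$ everywhere, including the poles. Neither of them has a moduli space for the probe.

For the dWNW vacuum the bracket equals $\sqrt{6/5}\,(1+2\cos^2\vartheta)-1$, in accordance with the formula of \cite{BPW} for vacua of the gauged theory. This differs from \cite{Ahn}, where a seven-dimensional moduli space was found at $\vartheta=\frac\pi2$. There the electric term was taken to be a ``geometric'' superpotential that depends on $\vartheta$. At the fixed point the Bianchi identity makes this term constant on $Y$, and at the equator the tension exceeds it by the factor $\sqrt{6/5}$.

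\section{Conclusions and outlook}

We have determined all smooth supersymmetric $G_2$-invariant $AdS_4$ vacua of eleven-dimensional supergravity. The classification shows that the dWNW solution is the only smooth geometric candidate for the mass-deformed theory of \cite{Ahn}. It also proves the existence and uniqueness of the solution $G_2'$ of \cite{DGMS,Zhang}, whose free energy we have bounded on both sides.

These results concern classical supergravity. They do not prove the proposed dualities, and they do not cover singular or nonsupersymmetric solutions. We have no closed form for $z_{(3)}$, and the flows into and out of $G_2'$ remain to be constructed. It would also be interesting to see whether the comparison argument of section 3 applies to the numerical ${\cal N}=2$ solution of \cite{GMPS,HPW}.

\appendix

\section{Reduction of the Killing spinor equations}

We prove Proposition \ref{local}. Let $\eta$ be the real $G_2$-invariant unit spinor on $\mathbb{R}^7$, and $\gamma_\rho$ the radial gamma matrix. The invariant spinors on an orbit are spanned by $\eta_\pm=(\eta\pm\gamma_\rho\eta)/\sqrt2$, with $\eta_+^*=\eta_-$. Write $\chi=a\eta_++b\eta_-$, so that $\chi^*=\bar b\eta_++\bar a\eta_-$. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices acting on $(a,b)$, so that $\gamma_\rho=\tau_3$.

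The constant invariant four-form on $\mathbb{R}^7$,
\[
\Psi=\tfrac12\rho^4J\wedge J-\rho^3d\rho\wedge\im\Omega,
\]
acts by Clifford multiplication as $1-8\eta\eta^T$, which is $-3-4\tau_1$ on $(a,b)$. Its first term commutes with $\gamma_\rho$ and its second anticommutes, which determines the action of each. We fix the common sign of $(J,\re\Omega)$ by $\vol_7=-\frac16R^6d\rho\wedge J^3$. Then
\begin{equation}
e^{-3\Delta}\star F=-fR^2d\rho\wedge J+R^3\re(h\Omega). \label{star}
\end{equation}
The Hodge dual of a four-form acts as $i$ times that four-form, so $R^3\re\Omega$ acts as $4i\tau_1$. Hence
\[
\FF=-3f+4H,\qquad H=\begin{pmatrix}0&h\\ \bar h&0\end{pmatrix}.
\]

Every $SU(3)$-equivariant linear map from the tangent space of $S^6$ to spinors is Clifford multiplication on an invariant spinor. The tangential part of (\ref{diff}) is therefore equivalent to its gamma trace. For a tangential direction $j$, with no sum,
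\[
\gamma_j\FF_j\chi=(-2f+2H)\chi,\qquad \gamma_j\nabla_j\chi=\frac{R'\tau_3-i\tau_2}{2R}\,\chi .
\]
The term $-i\tau_2$ is fixed by requiring that $\eta$ be parallel when $R=\rho$. In the radial direction $\gamma_\rho\FF_\rho=4H$.

Since $\im(2ab)=-\zeta<0$, we can parametrize the spinor, up to sign, by
\[
|a|^2-|b|^2=c,\qquad 2\bar a\bar b=s(x+iy),\qquad 2\bar ab=se^{i\theta},
\]
with $s=\sqrt{1-c^2}>0$, $x=\sin\sigma$, $y=\cos\sigma>0$ and $\zeta=sy$. Put $he^{i\theta}=p+iq$. Multiply the two components of each spinor equation by $2\bar a$ and $2\bar b$ respectively. Equation (\ref{alg}) and the tangential part of (\ref{diff}) become
\begin{align}
\left(\pm\frac{\Delta'}2-i\zeta-\frac f4\right)(1\pm c)+\frac s3(p\pm iq)&=-s(x+iy), \label{a1}\\
\left(\pm\frac{R'}{2R}+\frac{3i\zeta}2+\frac f2\right)(1\pm c)\mp\frac{se^{\pm i\theta}}{2R}-\frac s2(p\pm iq)&=s(x+iy). \label{a2}
\end{align}
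The radial part becomes
\begin{equation}
\begin{aligned}
2\bar aa'&=-\tfrac{3i}2\zeta(1+c)+s(p+iq)+s(x+iy),\\
2\bar bb'&=\tfrac{3i}2\zeta(1-c)-s(p-iq)-s(x+iy).
\end{aligned}\label{a3}
\end{equation}

The imaginary parts of (\ref{a1}) and (\ref{a2}) are equivalent to $q=3cy$ and $\sin\theta=Ry$. In particular, we may take $0<\theta<\pi$. Put $w=\cos\theta/R=y\cot\theta$ and $\beta=x+cw$. The four real parts are equivalent to
\begin{equation}
\begin{gathered}
p=-6x-3cw,\qquad f=-\frac{4\beta}s,\\
\Delta'=-\frac{2c\beta}s,\qquad \frac{R'}R=\frac{(1+3c^2)w+4cx}s .
\end{gathered}\label{a4}
\end{equation}
Equations (\ref{a3}) give $c'=2s(p+x)$ and
\begin{align*}
(\arg a)'&=-\tfrac32sy+(1-c)(q+y)/s,\\
(\arg b)'&=\tfrac32sy+(1+c)(q-y)/s .
\end{align*}
The sum of the last two is $\sigma'$, and the second minus the first is $\theta'$. This yields (\ref{system2}).

Conversely, given a solution of (\ref{system2}), define $\Delta$ and $R$ by $\zeta=sy$ and $R=\sin\theta/y$. Differentiating them reproduces the second line of (\ref{a4}), so all the spinor equations hold.

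To change variables, let a dot denote $s\,d/d\rho$. Then
\begin{equation}
\begin{gathered}
\dot x=4cy^2,\qquad \dot y=-4cxy,\qquad \dot c=-s^2(10x+6cw),\\
\dot w=-(1+3c^2)(y^2+w^2)-4cxw .
\end{gathered}\label{dots}
\end{equation}
The variables of section 2 are
\[
z=\frac xy,\quad v=\frac c{sy},\quad K=\frac{w+cx}s,\quad Z=\frac1{sy},\quad \frac{z+Kv}Z=\frac\beta s .
\]
The map $(\sigma,c,\theta)\to(z,v,K)$ is a diffeomorphism onto $\mathbb{R}^3$ with inverse (\ref{angles}). The equation for $v$ in (\ref{system}) is the first equation of (\ref{S}). From (\ref{dots}),
\[
s^2K'=-s^2y^2-(1+9c^2)w^2-20cxw-10x^2=-s^2-(w+cx)^2-9\beta^2,
\]
which is the equation for $K$.

It remains to check the field equations. We have
\[
h=R\,(Q+6iy\beta),\qquad Q=3c(y^2-w^2)-6xw .
\]
The Bianchi identity is $(e^{3\Delta}fR^4)'=-4e^{3\Delta}R^3\re h$. By (\ref{star}), the $J\wedge J$ component of the second equation in (\ref{maxwell}) is $2\im h=-3\zeta fR$, which holds. Its $d\rho\wedge\im\Omega$ component then follows from the Bianchi identity. Its $d\rho\wedge\re\Omega$ component is
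\[
\left(e^{6\Delta}R^3\re h\right)'+3e^{6\Delta}fR^2=-6\zeta e^{6\Delta}R^3\im h .
\]
Using (\ref{a4}) and $R^{-2}=y^2+w^2$, the Bianchi identity and this last equation become
\[
\dot\beta+4w\beta=s^2Q,\qquad \dot Q+4(w+cx)Q=12\beta\,(y^2+w^2-3s^2y^2).
\]
Both hold identically on substituting (\ref{dots}) and $s^2=1-c^2$.

Finally, the flux equations and a Killing spinor $\epsilon$ imply $E_{MN}\Gamma^N\epsilon=0$, where $E_{MN}=0$ is the Einstein equation \cite{GP}. Thus $E_{MN}E_M{}^N=0$ for each $M$. By $AdS_4$ symmetry, $E_{MN}$ is block diagonal and its external block is proportional to the metric. Since $Y$ is Riemannian, both blocks vanish.

\section{Smoothness at the poles}

We prove Proposition \ref{pole}. Put $t=\rho^2$ and
\[
z=z_0+t\hat z,\qquad v=\rho\hat v,\qquad K=\rho^{-1}+\rho\hat K .
\]
At a smooth pole, $z$, $\Delta$ and $R/\rho$ are smooth even functions of $\rho$, so the hatted functions have limits as $t\to0$. With $D=t\,d/dt$, the system (\ref{system}) becomes
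\begin{gather*}
Dt=t,\qquad 2D\hat v=-7\hat v-10z-6t\hat K\hat v,\qquad D\hat z=2\hat v-\hat z,\\
2D\hat K=-3\hat K-1-t\hat K^2-\frac{9(z+\hat v+t\hat K\hat v)^2}{1+z^2+t\hat v^2}.
\end{gather*}
For each $z_0$ this analytic autonomous system has a unique equilibrium, at which $t=0$ and $\hat v=-\frac{10}7z_0$. The linearization is triangular, with eigenvalues $1,-\frac72,-1,-\frac32$. By the unstable manifold theorem, exactly one trajectory with $t>0$ tends to the equilibrium as $t\to0$, and it is analytic in $(t,z_0)$. This proves uniqueness and (\ref{expansion}).

We must still show that this trajectory gives smooth fields. By (\ref{angles}) and (\ref{fields}), the functions $\Delta$, $\sigma$, $f$, $\re h$ are even and analytic in $\rho$, while $c$, $\theta$, $R$, $\im h$ are odd and analytic. Moreover $R'(0)=1$, so the metric is smooth.

At the pole $cw\to-\frac{10}7x$, and hence $f(0)=-\re h(0)=\frac{12}7x(0)$. It follows that $F$ is a combination, with coefficients analytic in $\rho^2$, of
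\[
\Psi,\qquad \rho^5d\rho\wedge\im\Omega,\qquad \rho^4d\rho\wedge\re\Omega .
\]
Up to sign, the last two forms are $\rho\,d\rho\wedge\iota_{\rho\partial_\rho}\Psi$ and $\rho\,d\rho\wedge\star\Psi$, with the flat Hodge star. All three are thus polynomial forms on $\mathbb{R}^7$, and $F$ is smooth.

Finally, the parities of $c$, $\sigma$ and $\theta$ give $b(\rho)=a(-\rho)$. In $\sqrt2\,\chi=(a+b)\eta+(a-b)\gamma_\rho\eta$ the first coefficient is then even and the second odd, so $\chi$ is smooth.

\end{document}
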